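# Output-Feedback Stabilization of the Semilinear Heat Equation without the Harmonic Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite-dimensional boundary controller for the heat equation excites the modes left out of its design, and these modes in turn corrupt its measurement. Selivanov and Fridman showed that two Riccati equations and a spectral radius condition guarantee stability despite this spillover and an unknown Lipschitz nonlinearity. Their proof bounds the $L^2$ gain of the residue by a harmonic inequality with optimized weights. We give a shorter proof that needs neither the gain nor the inequality. The output residue enters the derivative of the Lyapunov functional linearly, so it can be distributed among the residual modes, where it acts as a second scalar input. The theorem then follows by adding one identity for the dominant modes to one scalar inequality for each residual mode. The same argument allows the residue constant to be nearly halved.

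## 1 Introduction

Controllers for parabolic PDEs are often designed from the first few terms of an eigenfunction expansion of the state [4]. The remaining modes are stable on their own, but they are driven by the input and seen by the sensor, and the resulting spillover may destabilize the closed loop. Remedies include residual mode filters [5], small-gain arguments [6], and Galerkin approximation combined with input and output filters [7].

Lyapunov functionals give explicit conditions on the controller order [8–12]. The usual way to handle the output residue $\zeta$ in such an analysis is to bound $\zeta^2$ by a weighted sum of squared Fourier coefficients, using Sobolev's inequality [10] or the Cauchy–Schwarz inequality [11, 12]. Under state feedback there is no output residue, and the residual modes can be treated one at a time and their gains summed. This is the $L^2$ residue separation of [2, 3].

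Selivanov and Fridman [1] carried that method over to output feedback and obtained Theorem 1 below. Their proof, the only one we know of, adds and subtracts four auxiliary quadratic terms to split the Lyapunov derivative into a state part, an error part, and a residual part. Squares are completed in each part. This produces two squared infinite series, one of them $\zeta^2$, which couple all residual modes. Both are bounded by a harmonic inequality, whose infinitely many weights are then optimized.

The present paper shows that these series need not be squared. The residue occurs in the Lyapunov derivative only through the term $2v\zeta=\sum_n 2c_nvz_n$, where $v$ is a scalar function of the estimation error. The $n$th summand has the same form as the control term $2b_nuz_n$, and the damping of the $n$th mode absorbs both at once. This removes the auxiliary terms, the harmonic inequality, the choice of weights, and the gain computation. The state and error parts merge into a single identity. No lemma of [1] and no result of $H_\infty$ theory is used.

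The controller and, up to a constant factor, the Lyapunov functional are those of [1]. Their finite-dimensional parts, and the device of subtracting the two Riccati equations, come from $H_\infty$ theory [13, 14]. Summing scalar bounds over the residual modes follows [2, 3], and the use of Parseval's identity for the nonlinearity follows [1, 3, 10]. Our contribution is to treat observation spillover in the same mode-by-mode way. As by-products, the proof applies directly to all $L^2$ initial states, and it yields a smaller residue constant (Proposition 1).

*Notation:* We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(0,\pi)$. The relation $P>0$ means that $P$ is symmetric and positive definite. Its extreme eigenvalues are $\lambda_{\min}(P)$ and $\lambda_{\max}(P)$. The spectral radius is denoted by $\rho$.

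### 1.1 A scalar inequality

The following form of Young's inequality takes the place of the harmonic inequality.

**Lemma 1 (Young's inequality).** *For $\alpha,\beta,\xi\in\mathbb R$ and $d>0$,*

$$
2(\alpha+\beta)\xi-2d\xi^2\le\frac{(\alpha+\beta)^2}{2d}\le\frac{\alpha^2+\beta^2}{d}. \tag{1}
$$

**Proof.** The two gaps equal $(2d\xi-\alpha-\beta)^2/(2d)$ and $(\alpha-\beta)^2/(2d)$. ∎

## 2 Modal decomposition of the boundary-controlled heat equation

The plant is

$$
\begin{aligned}
&z_t=z_{xx}+qz+f(t,z(\cdot,t)),\qquad x\in(0,\pi),\\
&z_x(0,t)=0,\qquad z_x(\pi,t)=u(t),\qquad y(t)=z(0,t),
\end{aligned}\tag{2}
$$

with input $u$, output $y$, and $q>0$. The unknown map $f\colon[0,\infty)\times L^2\to L^2$ is continuous and, for a known $\sigma>0$, satisfies

$$
f(t,0)=0,\qquad \|f(t,\phi)-f(t,\psi)\|\le\sigma\|\phi-\psi\|. \tag{3}
$$

The functions $\varphi_0=1/\sqrt\pi$ and $\varphi_n=\sqrt{2/\pi}\cos nx$, $n\ge1$, form an orthonormal basis of $L^2$. Put $z_n=\langle z,\varphi_n\rangle$, $f_n=\langle f(t,z),\varphi_n\rangle$, $b_n=\varphi_n(\pi)$, and $c_n=\varphi_n(0)$. Two integrations by parts turn (2) into

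$$
\dot z_n=(q-n^2)z_n+b_nu+f_n\quad(n\ge0),\qquad y=\sum_{n\ge0}c_nz_n. \tag{4}
$$

Choose $N\in\mathbb N$ with

$$
N^2>q+\sigma, \tag{5}
$$

so that $d_n:=n^2-q-\sigma>0$ and $b_n^2=c_n^2=2/\pi$ for $n\ge N$. The dominant modes $w=[z_0,\dots,z_{N-1}]^\top$ satisfy

$$
\dot w=Aw+Bu+F,\qquad y=Cw+\zeta,\qquad \zeta=\sum_{n\ge N}c_nz_n, \tag{6}
$$

where

$$
\begin{aligned}
&A=\operatorname{diag}\{q-n^2\}_{n=0}^{N-1},&&B=[b_0,\dots,b_{N-1}]^\top,\\
&C=[c_0,\dots,c_{N-1}],&&F=[f_0,\dots,f_{N-1}]^\top.
\end{aligned}
$$

The output series makes sense whenever $u$ is continuous and $z\in C([0,\infty);L^2)$. Indeed, variation of constants in (4) gives, for $T>0$ and $n\ge N$,

$$
\int_0^T|z_n|\,dt\le\frac1{n^2-q}\Bigl(|z_n(0)|+\int_0^T|b_nu+f_n|\,dt\Bigr)=O(n^{-2}). \tag{7}
$$

Hence the series converges absolutely in $L^1(0,T)$. For almost every $t$, the cosine series of $z(\cdot,t)$ converges uniformly, so $y(t)=z(0,t)$.

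## 3 Stability analysis via mode-by-mode estimates

### 3.1 The controller and the closed loop

Define the residue constant

$$
\gamma=\frac2\pi\sum_{n\ge N}\frac1{d_n}. \tag{8}
$$

This is the constant of [1, Section 3.3], where the series is also evaluated in terms of the cotangent. The controller is

$$
\dot{\hat w}=(A+\gamma\sigma X)\hat w+Bu+L(y-C\hat w),\qquad u=-K\hat w,\qquad \hat w(0)=0, \tag{9}
$$

with $X$, $K$, and $L$ specified in Theorem 1. By (6), the estimation error $e=\hat w-w$ obeys

$$
\dot e=Ae+\gamma\sigma X\hat w+L(\zeta-Ce)-F. \tag{10}
$$

The vectors $w$, $\hat w$, $e$ are denoted by $z^N$, $\hat z^N$, $e^N$ in [1].

A *solution* of the closed loop is a pair $(z,\hat w)\in C([0,\infty);L^2\times\mathbb R^N)$ that satisfies (4) and (9) in integrated form. This includes the classical solutions. Every $z(\cdot,0)\in L^2$ gives rise to exactly one solution; for completeness, Appendix A contains the standard contraction argument.

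### 3.2 The stabilization theorem

**Theorem 1 (Selivanov and Fridman [1, Section 3.4]).** *Let (3) and (5) hold, and let $\gamma$ be given by (8). Suppose that $X>0$ and $Z>0$ satisfy*

$$
XA+AX-X(BB^\top-\gamma\sigma I)X+\tfrac\sigma\gamma I=0, \tag{11a}
$$

$$
ZA+AZ-Z(C^\top C-\gamma\sigma I)Z+\tfrac\sigma\gamma I=0, \tag{11b}
$$

$$
\rho(XZ)<\gamma^{-2}, \tag{12}
$$

*and take*

$$
K=B^\top X,\qquad L=Z(I-\gamma^2XZ)^{-1}C^\top. \tag{13}
$$

*Then there is $M\ge1$ such that every solution of (2), (9) satisfies*

$$
\|z(\cdot,t)\|^2+|e(t)|^2\le M\|z(\cdot,0)\|^2,\qquad t\ge0. \tag{14}
$$

In [1], $X$ and $Z$ are the stabilizing solutions of (11). That property is not needed here.

**Proof.** *Step 1: rescaling.* Put

$$
P=\gamma X,\qquad Q=(\gamma Z)^{-1},\qquad R=Q-P,\qquad \Phi(S)=SA+AS+\sigma(S^2+I).
$$

Multiply (11a) by $\gamma$. Multiply (11b) by $\gamma Q$ on the left and by $Q$ on the right. The results are

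$$
\Phi(P)=\gamma K^\top K,\qquad \Phi(Q)=\gamma^{-1}C^\top C. \tag{15}
$$

The symmetric matrix $Q^{-1/2}PQ^{-1/2}$ is similar to $PQ^{-1}=\gamma^2XZ$, so (12) gives $R>0$. Since $R=(I-\gamma^2XZ)Q$, the formulas (13) read

$$
PB=\gamma K^\top,\qquad RL=\gamma^{-1}C^\top. \tag{16}
$$

*Step 2: the dominant modes.* Let

$$
W=w^\top Pw+e^\top Re,\qquad v=\gamma^{-1}Ce,\qquad p=[p_0,\dots,p_{N-1}]^\top=Pw-Re.
$$

Set $p_n=z_n$ for $n\ge N$. The nonlinearity will be collected in the terms

$$
s_n=2p_nf_n-\sigma(p_n^2+z_n^2),\qquad n\ge0.
$$

By (6), (10), and (16), for almost every $t$,

$$
\begin{aligned}
\dot W={}&\bigl[2w^\top PAw+2e^\top RAe+2\sigma(Re)^\top P\hat w\bigr]\\
&+2\gamma uKw+2v(\zeta-\gamma v)+2p^\top F.
\end{aligned}\tag{17}
$$

Expanding the squares, with $Qe=Pe+Re$ and $\hat w=w+e$, shows that

$$
2(Re)^\top P\hat w=|Pw|^2+|Qe|^2-|Pe|^2-|p|^2.
$$

The bracket in (17) therefore equals

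$$
\begin{aligned}
&w^\top\Phi(P)w+e^\top\Phi(Q)e-e^\top\Phi(P)e-\sigma(|p|^2+|w|^2)\\
&\qquad\overset{(15)}{=}\gamma\bigl[(Kw)^2+v^2-(Ke)^2\bigr]-\sigma(|p|^2+|w|^2).
\end{aligned}
$$

Substituting $Ke=-(u+Kw)$, we arrive at the identity

$$
\dot W-2v\zeta=-\gamma(u^2+v^2)+\sum_{n<N}s_n. \tag{18}
$$

*Step 3: the residual modes.* We assign to each mode $n\ge N$ its share $2vc_nz_n$ of $2v\zeta$. By (4) and (1),

$$
\begin{aligned}
\frac{d}{dt}z_n^2+2vc_nz_n&=2(b_nu+c_nv)z_n-2d_nz_n^2+s_n\\
&\le\frac{2}{\pi d_n}(u^2+v^2)+s_n.
\end{aligned}\tag{19}
$$

*Step 4: summation.* Let $V=W+\sum_{n\ge N}z_n^2$. Integrate (18) and each inequality (19) over $[0,T]$, and add them. The series $\sum_{n\ge N}vc_nz_n$ and $\sum_n s_n$ converge absolutely in $L^1(0,T)$, by (7) and Parseval's identity respectively. The terms $\mp2v\zeta$ cancel, and by (8) so do the multiples of $u^2+v^2$. Since $2p_nf_n-\sigma p_n^2\le\sigma^{-1}f_n^2$, what remains is

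$$
V(T)-V(0)\le\int_0^T\sum_{n\ge0}s_n\,dt\le\int_0^T\bigl(\sigma^{-1}\|f(t,z)\|^2-\sigma\|z\|^2\bigr)dt\overset{(3)}{\le}0.
$$

Finally, $e(0)=-w(0)$ gives $W(0)=w(0)^\top Qw(0)$. Thus (14) holds with

$$
M=\frac{\max\{1,\lambda_{\max}(Q)\}}{\min\{1,\lambda_{\min}(P),\lambda_{\min}(R)\}}.\qquad∎
$$

### 3.3 A smaller residue constant

The actuator and the sensor are at opposite ends of the interval, so $b_n=(-1)^nc_n$. The inputs $u$ and $v$ in (19) can therefore reinforce each other only in every second mode. This information is lost when control and observation spillover are bounded separately.

**Proposition 1 (Every second mode suffices).** *Theorem 1 remains true if, throughout (9)–(13), the constant (8) is replaced by any*

$$
\gamma\ge\gamma_*:=\frac2\pi\sum_{k\ge0}\frac1{d_{N+2k}}.
$$

**Proof.** Steps 1 and 2 hold for every $\gamma>0$. In Step 3, use only the first inequality of (1). Since $d_n$ increases, the sums of $1/d_n$ over the even and over the odd $n\ge N$ are each at most $\pi\gamma_*/2$. Hence

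$$
\begin{aligned}
\sum_{n\ge N}\frac{(b_nu+c_nv)^2}{2d_n}&=\sum_{n\ge N}\frac{(v+(-1)^nu)^2}{\pi d_n}\\
&\le\frac{\gamma_*}2\bigl[(v+u)^2+(v-u)^2\bigr]\le\gamma(u^2+v^2),
\end{aligned}
$$

and Step 4 applies as before. ∎

For $\gamma$ as in (8), the alternating series bound gives $0<2\gamma_*-\gamma<2/(\pi d_N)$, while $\gamma>2/(\pi N)$. Thus $\gamma_*/\gamma\to1/2$ as $N\to\infty$.

## 4 Example: a first-order controller

Let $N=1$ and $\omega=\sqrt{q+\sigma}<1$. Then $A=q$ and $B=C=1/\sqrt\pi$, so the two equations (11) coincide. In terms of $Q=(\gamma Z)^{-1}$, they read

$$
\sigma Q^2+2qQ+\sigma=\frac1{\pi\gamma}.
$$

The left-hand side increases for $Q>0$. Hence $X=Z$, and (12) means $Q>1$. Conditions (11) and (12) are therefore feasible exactly when $2\pi\gamma\omega^2<1$. The partial fraction expansions of the cotangent and the tangent give the following values, with $\sigma$ rounded down.

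| Residue constant | Closed form | Feasibility condition | Largest $\sigma$ for $q=0.1$ |
|---|---|---|---|
| $\gamma$ from (8) | $\dfrac{1-\pi\omega\cot\pi\omega}{\pi\omega^2}$ | $\pi\omega\cot\pi\omega>\frac12$ | $0.037$ |
| $\gamma_*$ | $\dfrac{\tan(\pi\omega/2)}{2\omega}$ | $\pi\omega\tan\frac{\pi\omega}2<1$ | $0.072$ |

The first row agrees with the value computed in [1]. The second shows that Proposition 1 almost doubles the admissible Lipschitz constant at the same controller order.

## 5 Conclusion

The stabilization theorem of Selivanov and Fridman follows from the identity (18) and the scalar bounds (19). Because the output residue is never squared, the residual modes can be estimated one at a time, as under state feedback, and the series for $\gamma$ is simply the sum of these estimates. Keeping track of the signs of $b_n$ nearly halves this constant. It would be of interest to see how much the same treatment improves the sampled-data conditions of [1].

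## Appendix A. Existence and uniqueness of solutions

This appendix is not used in the proof of (14). Fix initial data $(z^0,\hat w^0)\in L^2\times\mathbb R^N$ and $T\in(0,1]$. Equip $E=C([0,T];L^2\times\mathbb R^N)$ with the norm $\max_t(\|z\|+|\hat w|)$.

Given $(z,\hat w)\in E$, put $u=-K\hat w$ and $g=(q+1)z+f(t,z)$. With $g_n$ and $z_n^0$ denoting Fourier coefficients, let $z_n^+$ solve

$$
\dot z_n^+=-(n^2+1)z_n^++b_nu+g_n,\qquad z_n^+(0)=z_n^0.
$$

Write $\tau_n=\min\{T,(n^2+1)^{-1}\}$, $\bar u=\max_t|u|$, and $G_n=\int_0^T|g_n|\,dt$, and note that $\sum_nG_n^2\le T^2\max_t\|g\|^2$. Since $|b_n|\le1$, variation of constants gives

$$
\max_t|z_n^+|\le|z_n^0|+\tau_n\bar u+G_n,\qquad
\int_0^T|z_n^+|\,dt\le\tau_n\bigl(|z_n^0|+T\bar u+G_n\bigr). \tag{A.1}
$$

The first bound is square summable, so $z^+=\sum_nz_n^+\varphi_n$ belongs to $C([0,T];L^2)$. The second is summable, so $y^+=\sum_nc_nz_n^+$ belongs to $L^1(0,T)$. Define

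$$
\hat w^+(t)=\hat w^0+\int_0^t\bigl[(A+\gamma\sigma X-BK-LC)\hat w+Ly^+\bigr]ds.
$$

The fixed points of the map $(z,\hat w)\mapsto(z^+,\hat w^+)$ on $E$ are exactly the solutions on $[0,T]$ with the given initial data.

Take two elements of $E$ at distance $\delta$. The corresponding differences satisfy (A.1) with $z_n^0=0$, $\bar u\le|K|\delta$, and $\|g\|\le(q+1+\sigma)\delta$. Let $\kappa=|K|+q+1+\sigma$ and $\tau=\sum_n\tau_n\ge T$. Then $z^+$ changes by at most $\kappa\tau\delta$ in $C([0,T];L^2)$, and $y^+$ changes by at most $\kappa\tau\delta$ in $L^1(0,T)$. The Lipschitz constant of the map is therefore at most a fixed multiple of $\tau$.

By dominated convergence, $\tau\to0$ as $T\to0$. So the map is a contraction for some $T>0$ that depends on neither the initial data nor the initial time. Repeating the argument on consecutive intervals of length $T$ gives a unique solution on $[0,\infty)$. ∎
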